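\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{hypotheses}[lemma]{Hypotheses}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dens}{dens}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Extremality Results for Typical Nonexpansive Mappings on Convex Sets and Geodesic Metric Spaces}
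\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We study the extreme points of the convex set of nonexpansive mappings from a convex set, or from a geodesic metric space, into a closed convex subset of a Banach space. We prove that the typical nonexpansive self-mapping $f$ of any closed convex subset of any Banach space is extremal up to translations: only translates of $f$ occur in its convex decompositions. This settles a question of Bargetz, Dymond and Pirk. In Hilbert spaces the exceptional set is $\sigma$-porous. We deduce that the nonexpansive self-mappings of a bounded set with the Krein--Milman property form the closed convex hull of the extremal ones, and we exhibit a convex body for which this conclusion fails.
\end{abstract}

\section{Introduction}

Let $C$ be a bounded, closed and convex subset of a Banach space $X$. The \emph{nonexpansive} self-mappings of $C$ form the set
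\[
\M=\{f\colon C\to C\colon \|f(x)-f(y)\|\le\|x-y\|\text{ for all }x,y\in C\}.
\]
It is convex, and it is complete in the metric of uniform convergence. Its extreme points are called \emph{extremal} mappings. If $C$ is not compact, then neither is $\M$, and the Krein--Milman theorem gives no information about them.

The extreme points of the unit ball of a space of scalar Lipschitz functions have been studied since the work of A.~K.~Roy~\cite{Roy}, and were characterised by J.~D.~Farmer~\cite{Farmer} and R.~Smarzewski~\cite{Smarzewski}. Much less is known about vector-valued mappings. K.~Bredies, J.~Chirinos Rodriguez and E.~Naldi~\cite{BCN} described the extreme points when the domain is finite and the target is strictly convex.

Baire category has been used to produce solutions of differential inclusions with extremal derivatives since the papers of A.~Cellina~\cite{Cellina} and of F.~S.~De Blasi and G.~Pianigiani~\cite{DP}. In this spirit, B.~Kirchheim, E.~Spadaro and L.~Sz\'ekelyhidi~\cite{KSS} proved that the typical nonexpansive mapping from an $n$-dimensional Riemannian manifold to $\R^n$ preserves the lengths of rectifiable curves. By strict convexity, such a mapping can be the average of two nonexpansive mappings only if they differ by a constant. This reasoning breaks down in a general Banach space, where Lipschitz curves need not be differentiable and the unit ball may have no extreme points.

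The set $\M$ in a general Banach space was investigated by C.~Bargetz, M.~Dymond and K.~Pirk~\cite{BDP}. They proved that surjective isometries of the unit ball are extremal in many spaces, and K.~A.~Kurik~\cite{Kurik} has recently extended this to all Banach spaces. Two further questions motivate~\cite{BDP}:
\begin{enumerate}
\item Do the non-trivial convex combinations of nonexpansive mappings form a small subset of $\M$ in some sense?
\item How much of $\M$ can be recovered from its extreme points?
\end{enumerate}
Concerning the first one, they consider the set
\[
P_f=\{g\in\M\colon f=(1-\lambda)g+\lambda h\text{ for some }h\in\M\text{ and }\lambda\in[0,1)\}
\]
and show that it is $\sigma$-upper porous in $\M$ whenever $\lip(f)=1$. By~\cite{BD}, this covers the typical $f$. To our knowledge, no stronger information about the typical $P_f$ was available in this generality.

There is one elementary obstruction to extremality. If the range of $f$ keeps away from the boundary of $C$, then $f$ is the average of $f+v$ and $f-v$ for every small vector $v$. When $C$ has interior points, this applies to an open and dense set of mappings. Our main result says that, typically, there is no other obstruction. For every $C$ and the typical $f\in\M$, the translates of $f$ form a face of $\M$; in particular,
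\[
P_f\subseteq\{f+v\colon v\in X\}.
\]
We assume neither separability, nor the existence of interior points, nor any property of the norm. This answers the first question and leads to an answer to the second one: $\M$ is the closed convex hull of its extreme points if $C$ has the Krein--Milman property, for instance if $C$ is weakly compact, but not in general.

Section~2 fixes the terminology. In Section~3 we state a theorem about families of metric segments and derive from it our results for convex and for geodesic domains. That theorem is proved in Section~4. Section~5 is devoted to the second question.

\section{Preliminaries and notation}

All normed spaces are real. We write $\dens A$ for the least cardinality of a dense subset of a metric space $A$, and $\overline B(x,r)$ for a closed ball.

\subsection{Spaces of nonexpansive mappings}

Let $(C,\rho)$ be a metric space with a base point $\theta$, and let $D$ be a non-empty, closed and convex subset of a Banach space $Y$. We denote by $\M=\M(C,D)$ the convex set of all nonexpansive mappings $C\to D$. As in~\cite{RZ,BDR}, we give it the complete metric
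\[
d_\theta(f,g)=\sup_{x\in C}\frac{\|f(x)-g(x)\|}{1+\rho(x,\theta)}.
\]
Different base points yield Lipschitz equivalent metrics. If $C$ is bounded, then $d_\theta$ is Lipschitz equivalent to the metric of uniform convergence.

\subsection{Category and porosity}

A property holds for the \emph{typical} element of a complete metric space if the elements without it form a meagre set. A subset $A$ of a metric space is \emph{porous} if there are $\alpha,\eps_0>0$ such that, for every $x\in A$ and $\eps\in(0,\eps_0)$, some open ball of radius $\alpha\eps$ with centre in $\overline B(x,\eps)$ misses $A$. Countable unions of porous sets are called \emph{$\sigma$-porous}, and they are meagre.

\subsection{Extremality up to translations}

A convex subset $F$ of $\M$ is a \emph{face} if $(1-\lambda)g+\lambda h\in F$ with $g,h\in\M$ and $\lambda\in(0,1)$ implies $g,h\in F$. Extreme points of a face are extreme points of $\M$.

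\begin{definition}
For $f\in\M$ let $T_f=\{g\in\M\colon g-f\text{ is constant}\}$. We call $f$ \emph{extremal up to translations} if $T_f$ is a face of $\M$. The set of these mappings is denoted by $\E$.
\end{definition}

\begin{lemma}\label{lem:face}
Let $f\in\M$. Suppose that $g_+-g_-$ is constant whenever $g_\pm\in\M$ and $\frac12(g_++g_-)\in T_f$. Then $f\in\E$.
\end{lemma}

\begin{proof}
The set $T_f$ is convex. Let $p=(1-\lambda)g+\lambda h\in T_f$ with $g,h\in\M$ and $\lambda\in(0,1)$, and put $t=\min\{\lambda,1-\lambda\}$. The mappings $p\pm t(h-g)$ are convex combinations of $g$ and $h$, so they belong to $\M$. Hence $h-g$ is constant, and $g,h\in T_f$.
\end{proof}

\subsection{Families of metric segments}

A \emph{metric segment} in $C$ is an isometric embedding $\gamma\colon[0,\ell]\to C$ with $\ell>0$. Its image is denoted by $[\gamma]$. The space $C$ is \emph{star-shaped} with respect to $x_0$ if every other point is joined to $x_0$ by a metric segment. Every geodesic space is star-shaped.

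\begin{definition}
A family $(\gamma_i)_{i\in I}$ of metric segments is \emph{$r$-separated} if $\dist([\gamma_i],[\gamma_j])\ge r$ for $i\ne j$. It is \emph{admissible} if $I$ is a countable union of sets on each of which the family is $r$-separated for some $r>0$.
\end{definition}

Countable families are admissible, and so are countable unions of admissible families. To obtain large admissible families we use the well-ordering device from A.~H.~Stone's proof that metric spaces are paracompact~\cite{Stone}.

\begin{lemma}\label{lem:stone}
If $I$ is well ordered and each $[\gamma_i]$ has positive distance from $\bigcup_{j<i}[\gamma_j]$, then $(\gamma_i)_{i\in I}$ is admissible.
\end{lemma}

\begin{proof}
The segments for which this distance is at least $1/k$ form a $1/k$-separated family. Here the distance from the empty set is infinite.
\end{proof}

\section{Main results}

The following assumptions are in force from now on.

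\begin{hypotheses}\label{hyp}
Let $(C,\rho)$ be a metric space with base point $\theta$, and let $D$ be a closed and convex subset of a Banach space $Y$. Both $C$ and $D$ have more than one point. The space $\M=\M(C,D)$ carries the metric $d_\theta$.
\end{hypotheses}

Our results rest on the next theorem, whose proof occupies Section~4.

\begin{theorem}\label{thm:all}
Let $(\gamma_i)_{i\in I}$ be an admissible family of metric segments in $C$, and let $\varphi_i\in Y^*$ with $\|\varphi_i\|\le1$ for $i\in I$. Let $\Q$ be the set of all $f\in\M$ for which there are $g_\pm\in\M$ and $i\in I$ such that $\frac12(g_++g_-)\in T_f$ and $\varphi_i\circ(g_+-g_-)$ takes different values at the two endpoints of $\gamma_i$.

Then $\Q$ is covered by countably many nowhere dense subsets of $\M$. If $D=Y$, these sets can be chosen invariant under the addition of constants. If $Y$ is a Hilbert space and $C$ is a convex subset of a Hilbert space, they can be chosen porous.
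\end{theorem}

Each segment tests only one functional. To test all that are needed, we use the fact that a large convex set contains many segments far from each other.

\begin{theorem}\label{thm:convex}
Suppose that $C$ is a convex subset of a normed space $X$ and that $\dens D\le\dens C$. Then $\M\setminus\E$ is meagre. If $X$ and $Y$ are Hilbert spaces, then $\M\setminus\E$ is $\sigma$-porous.
\end{theorem}

\begin{proof}
The cardinal $\mathfrak m=\dens C$ is infinite. Choose a norming functional of norm one for each difference of two points of a dense subset of $D$ of cardinality at most $\mathfrak m$. This gives a set $\Phi\subseteq Y^*$ with $|\Phi|\le\mathfrak m$ which separates the points of $D$. Let $S$ be a dense subset of $C$ of cardinality $\mathfrak m$. Enumerate the quadruples $(x,y,\varphi,k)\in S\times S\times\Phi\times\N$ with $x\ne y$ as $(x_i,y_i,\varphi_i,k_i)$, where $i$ runs through the ordinals smaller than $\mathfrak m$.

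We construct an admissible family of line segments $\gamma_i$ in $C$ such that the endpoints of $\gamma_i$ lie within $1/k_i$ of $x_i$ and $y_i$, respectively. If $\mathfrak m$ is countable, we take $[\gamma_i]=[x_i,y_i]$. Otherwise we proceed by transfinite recursion. Let $Z_i$ be the closed linear span of $x_i$, $y_i$ and the segments $[\gamma_j]$, $j<i$. Since $\dens Z_i<\mathfrak m$, there is a point $z_i\in C\setminus Z_i$. For a sufficiently small $t_i\in(0,1)$, the segment
\[
[\gamma_i]=(1-t_i)[x_i,y_i]+t_iz_i\subseteq C
\]
has endpoints as required. Its distance from $Z_i$ equals $t_i\dist(z_i,Z_i)>0$, so Lemma~\ref{lem:stone} applies.

Let $\Q$ be the set given by Theorem~\ref{thm:all}. It suffices to show that every $f\in\M\setminus\Q$ belongs to $\E$. Suppose that $g_\pm\in\M$ and $\frac12(g_++g_-)\in T_f$, and put $h=g_+-g_-$. Then $\varphi_i\circ h$ has the same value at both endpoints of $\gamma_i$ for every $i$. Letting $k\to\infty$, we get $\varphi(h(x))=\varphi(h(y))$ for all $x,y\in S$ and $\varphi\in\Phi$. Moreover,
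\begin{equation}\label{eq:diff}
\frac{h(x)-h(y)}2=\frac{g_+(x)+g_-(y)}2-\frac{g_+(y)+g_-(x)}2
\end{equation}
is a difference of two points of $D$. Since $\Phi$ separates such points, $h$ is constant on $S$, and hence on $C$. Lemma~\ref{lem:face} now shows that $f\in\E$.
\end{proof}

For self-mappings the density condition is automatic, and we obtain the result announced in the introduction.

\begin{corollary}\label{cor:self}
Let $C$ be a closed and convex subset of a Banach space $X$ with more than one point. Then the typical $f\in\M(C,C)$ is extremal up to translations, and so $P_f\subseteq T_f$. If $C$ is bounded and has non-empty interior, then $P_f=T_f$ for the typical $f$. If $X$ is a Hilbert space, both exceptional sets are $\sigma$-porous.
\end{corollary}

\begin{proof}
In view of Theorem~\ref{thm:convex}, only the inclusion $T_f\subseteq P_f$ needs an argument. Let $C$ be bounded with $\overline B(x_0,r)\subseteq C$, and put
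\[
\mathcal U=\{f\in\M(C,C)\colon\dist(f(C),X\setminus C)>0\}.
\]
For any $f$ and $\eta\in(0,1)$, the mapping $(1-\eta)f+\eta x_0$ lies within uniform distance $\eta\diam C$ of $f$, and the open uniform ball of radius $\eta r$ around it is contained in $\mathcal U$. Thus the complement of $\mathcal U$ is porous. If $f\in\mathcal U$ and $f+v\in T_f$, then $f-tv\in\M(C,C)$ for some $t>0$, and therefore $f+v\in P_f$.
\end{proof}

\begin{remark}\label{rem:sharp}
Translations cannot be left out of Corollary~\ref{cor:self}, because no element of $\mathcal U$ is extremal. The density condition cannot be left out of Theorem~\ref{thm:convex} either. Let $D$ be the unit ball of $c_0(\Gamma)$, where $|\Gamma|>\dens C$. For every $f\in\M$ there is a coordinate $j\in\Gamma$ which vanishes on the range of $f$. If $u\colon C\to[-1,1]$ is nonexpansive and not constant, then $f\pm ue_j\in\M$. Hence $\E$ is empty.
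\end{remark}

When the target is separable, the domain needs no linear structure and may be arbitrarily large.

\begin{theorem}\label{thm:star}
Suppose that $C$ is star-shaped and that countably many elements of $Y^*$ separate the points of $D$, as is the case when $D$ is separable. Then $\M\setminus\E$ is meagre.
\end{theorem}

\begin{proof}
Let $\Phi$ be a countable separating set of functionals of norm at most one, and let $C$ be star-shaped with respect to $x_0$. Well-order $C\setminus\{x_0\}$. For each $x$ in this set, choose a metric segment $\gamma_x\colon[0,\ell_x]\to C$ from $x_0$ to $x$, and let $A_x$ be the closure of $\{x_0\}\cup\bigcup_{y<x}[\gamma_y]$.

Given rational numbers $0\le a<b$, consider the restrictions $\gamma_x|_{[a,b]}$ for which $b\le\ell_x$ and $\gamma_x([a,b])\cap A_x=\emptyset$. By compactness and Lemma~\ref{lem:stone}, they form an admissible family. We take one copy of this family for each $\varphi\in\Phi$ and attach $\varphi$ to all its members. The union over all $a$, $b$ and $\varphi$ is admissible. Let $\Q$ be the corresponding set from Theorem~\ref{thm:all}.

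Suppose that $f\in\M\setminus\Q$, $g_\pm\in\M$ and $\frac12(g_++g_-)\in T_f$. Put $h=g_+-g_-$, fix $\varphi\in\Phi$, and let $u=\varphi\circ h-\varphi(h(x_0))$. We show by transfinite induction that $u$ vanishes on $[\gamma_x]$. The induction hypothesis and continuity give $u=0$ on $A_x$. The set
\[
O=\{t\in[0,\ell_x]\colon\gamma_x(t)\notin A_x\}
\]
is relatively open and does not contain $0$. Since $f\notin\Q$, the function $u\circ\gamma_x$ takes the same value at any two rational points of a component of $O$. It is therefore constant on the closure of that component. The left endpoint of the component lies outside $O$, so the constant is zero. This completes the induction.

Thus $\varphi\circ h$ is constant for every $\varphi\in\Phi$. By~\eqref{eq:diff}, $h$ is constant, and Lemma~\ref{lem:face} gives $f\in\E$.
\end{proof}

Translations disappear when the value at the base point is prescribed. Let $\mathcal B=\{f\in\M(C,Y)\colon f(\theta)=0\}$. This is the unit ball of the Lipschitz space $\lip_0(C,Y)$, and it is complete with respect to $d_\theta$.

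\begin{corollary}\label{cor:lip0}
Suppose that $D=Y$ and that the assumptions of Theorem~\ref{thm:convex} or of Theorem~\ref{thm:star} hold. Then the typical element of $(\mathcal B,d_\theta)$ is an extreme point of $\mathcal B$. In particular, this is true for the unit ball of $\lip_0(X,X)$ for every Banach space $X\neq\{0\}$.
\end{corollary}

\begin{proof}
The proofs above cover $\M\setminus\E$ by countably many nowhere dense sets which are invariant under the addition of constants. If one of them had a dense intersection with a non-empty open subset $U$ of $\mathcal B$, it would have a dense intersection with the open subset $U+Y$ of $\M$. Hence $\mathcal B\setminus\E$ is meagre in $\mathcal B$. For $f\in\mathcal B\cap\E$, the set $T_f\cap\mathcal B=\{f\}$ is a face of $\mathcal B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}

We first reduce the theorem to a quantitative statement. Fix $n\in\N$. For $\ell\in[1/n,n]$, let $\Cu_\ell$ be the set of nonexpansive curves $[0,\ell]\to D$, equipped with the uniform distance.

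\begin{definition}
Let $\varphi\in Y^*$ with $\|\varphi\|\le1$. A curve $c\in\Cu_\ell$ \emph{splits} with respect to $\varphi$ if there are $c_\pm\in\Cu_\ell$ and $v\in Y$ with $\|v\|\le n$ such that
\[
c+v=\tfrac12(c_++c_-)\qquad\text{and}\qquad|\varphi(w(\ell)-w(0))|\ge\tfrac1n,\quad\text{where }w=\tfrac12(c_+-c_-).
\]
\end{definition}

Write the index set of Theorem~\ref{thm:all} as $I=\bigcup_kI_k$, where the family is $r_k$-separated on $I_k$, and let $\ell_i$ be the length of $\gamma_i$. For $n\ge1/r_k$ put
\begin{align*}
J_{k,n}&=\{i\in I_k\colon 1/n\le\ell_i\le n\text{ and }[\gamma_i]\subseteq\overline B(\theta,n)\},\\
\Q_{k,n}&=\{f\in\M\colon f\circ\gamma_i\text{ splits with respect to }\varphi_i\text{ for some }i\in J_{k,n}\}.
\end{align*}
Every $f\in\Q$ belongs to $\Q_{k,n}$ for a suitable $k$ and all large $n$. If $D=Y$, each $\Q_{k,n}$ is invariant under the addition of constants. From now on we fix $k$ and $n$, and abbreviate $J=J_{k,n}$ and $\Q'=\Q_{k,n}$. The family $(\gamma_i)_{i\in J}$ is $1/n$-separated, and we may assume that it is not empty. It remains to prove the following two statements.

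\begin{lemma}\label{lem:nowhere}
The set $\Q'$ is nowhere dense in $\M$.
\end{lemma}

\begin{lemma}\label{lem:porous}
If $Y$ is a Hilbert space and $C$ is a convex subset of a Hilbert space, then $\Q'$ is porous in $\M$.
\end{lemma}

The proof of Lemma~\ref{lem:nowhere} has two parts. We first show that near any curve there is a ball of curves which do not split, with a radius independent of the curve and of the functional. We then insert such curves along all the segments at once.

For the first part we use a quadratic energy which increases whenever a splitting is turned into an oscillation. This is a discrete, scalar version of the variance argument behind A.~Bressan's likelihood functional~\cite{Bressan}. Given $\varphi$, $c\in\Cu_\ell$ and $N\in\N$, put
\[
s=\frac\ell N,\qquad t_j=js,\qquad a_j=\frac{c(t_{j+1})-c(t_j)}s,\qquad E_N(c)=\frac1N\sum_{j=0}^{N-1}\varphi(a_j)^2.
\]
Then $0\le E_N(c)\le1$. We have $|\varphi(a)^2-\varphi(a')^2|\le2\|a-a'\|$ whenever $\|a\|,\|a'\|\le1$. Consequently, for $c,c'\in\Cu_\ell$ and $\kappa\in[0,1]$,
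\begin{equation}\label{eq:energy}
|E_N(c)-E_N(c')|\le4nN\|c-c'\|_\infty,\qquad|E_N(\kappa c+(1-\kappa)c')-E_N(c')|\le4\kappa.
\end{equation}

\begin{lemma}\label{lem:step}
If $c\in\Cu_\ell$ splits with respect to $\varphi$, and $N,m\in\N$, then there is $\tilde c\in\Cu_\ell$ with
\[
\|\tilde c-c\|_\infty\le\frac nN+\frac nm\qquad\text{and}\qquad E_{4mN}(\tilde c)\ge E_N(c)+\frac1{2n^4}.
\]
\end{lemma}

\begin{proof}
Let $c_\pm$, $v$ and $w$ witness the splitting, and put $b_j=(w(t_{j+1})-w(t_j))/s$. The vectors $a_j\pm b_j$ are difference quotients of $c_\pm$, so $\|a_j\pm b_j\|\le1$ and $\|b_j\|\le1$. The mean of the numbers $\varphi(b_j)$ is $\varphi(w(\ell)-w(0))/\ell$. Hence
\begin{equation}\label{eq:variance}
\frac1N\sum_{j=0}^{N-1}\varphi(b_j)^2\ge\frac1{n^4}.
\end{equation}

Let $p\in\Cu_\ell$ be the piecewise affine curve which agrees with $c$ at the points $t_j$. Then $\|p-c\|_\infty\le s/2$. On $[t_j,t_{j+1}]$ define
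\[
\zeta(t)=\begin{cases}\dist\big(t-t_j-\frac s4,\frac s{2m}\mathbb Z\big)&\text{if }t_j+\frac s4\le t\le t_j+\frac{3s}4,\\0&\text{otherwise,}\end{cases}
\qquad\tilde c(t)=p(t)+\frac vm+\zeta(t)b_j.
\]
The curve $\tilde c$ is continuous. Since $0\le\zeta\le s/(4m)$, we have $\|\tilde c-c\|_\infty\le s+n/m$, as required.

We check that $\tilde c$ takes values in $D$. The three points $p(t_j)+v$, $p(t_{j+1})+v$ and
\[
p\big(t_j+\tfrac s2\big)+v+\tfrac s2b_j=\tfrac12\big(c_+(t_{j+1})+c_-(t_j)\big)
\]
lie in $D$. Their convex hull contains $p(t)+v+rb_j$ whenever $0\le r\le\min\{t-t_j,t_{j+1}-t\}$. This inequality holds for $r=m\zeta(t)$, and so
\[
\tilde c(t)=\big(1-\tfrac1m\big)p(t)+\tfrac1m\big(p(t)+v+m\zeta(t)b_j\big)\in D.
\]

Divide $[t_j,t_{j+1}]$ into $4m$ equal intervals. The curve $\tilde c$ is affine on each of them. Its velocity is $a_j$ on $2m$ of them, $a_j+b_j$ on $m$ of them, and $a_j-b_j$ on the remaining $m$. Thus $\tilde c\in\Cu_\ell$, and
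\[
E_{4mN}(\tilde c)=\frac1N\sum_{j=0}^{N-1}\Big(\varphi(a_j)^2+\frac12\varphi(b_j)^2\Big).
\]
The energy estimate follows from~\eqref{eq:variance}.
\end{proof}

The insertion procedure below will only reach a convex combination of the old curve and the new one. We therefore allow for such a combination, with the fixed weight
\[
\kappa=\frac1{32n^4}.
\]

\begin{lemma}\label{lem:curve}
For every $\eps>0$ there is $\delta>0$, depending only on $\eps$ and $n$, with the following property. For all $\ell\in[1/n,n]$, $c\in\Cu_\ell$ and $\varphi\in Y^*$ with $\|\varphi\|\le1$, there is $\hat c\in\Cu_\ell$ with $\|\hat c-c\|_\infty\le\eps$ such that no curve in $\Cu_\ell$ within distance $\delta$ of $\kappa c+(1-\kappa)\hat c$ splits with respect to $\varphi$.
\end{lemma}

\begin{proof}
Put $K=4n^4+1$, choose $m\in\N$ with $3nK/m\le\eps$, and let
\[
N_j=m(4m)^j,\qquad\delta=\frac\kappa{nN_K}.
\]
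Note that $\delta\le n/m$. Suppose that no suitable $\hat c$ exists. We construct $c_0,\dots,c_K\in\Cu_\ell$ with
\begin{equation}\label{eq:induction}
\|c_j-c\|_\infty\le\frac{3nj}m\qquad\text{and}\qquad E_{N_j}(c_j)\ge8\kappa j.
\end{equation}
This is a contradiction, since $8\kappa K>1$.

Let $c_0=c$, and suppose that $c_j$ satisfies~\eqref{eq:induction} for some $j<K$. Since $\|c_j-c\|_\infty\le\eps$, our assumption provides a curve $c'\in\Cu_\ell$ which splits and lies within $\delta$ of $\kappa c+(1-\kappa)c_j$. Apply Lemma~\ref{lem:step} to $c'$, $N_j$ and $m$, and call the resulting curve $c_{j+1}$. Then
\[
\|c_{j+1}-c\|_\infty\le\frac n{N_j}+\frac nm+\delta+\|c_j-c\|_\infty\le\frac{3n(j+1)}m.
\]
Using $1/(2n^4)=16\kappa$ and~\eqref{eq:energy}, we also obtain
\[
E_{N_{j+1}}(c_{j+1})\ge E_{N_j}(c')+16\kappa\ge E_{N_j}(c_j)-4nN_j\delta-4\kappa+16\kappa\ge E_{N_j}(c_j)+8\kappa.\qedhere
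\]
\end{proof}

We turn to the second part. Perturbations concentrated near a metric segment, built from a Lipschitz weight and a nonexpansive retraction onto the segment and paid for by a Lipschitz constant below one, are used in~\cite{BDR}. We combine this technique with a standard logarithmic cut-off. For $i\in J$ put
\[
r_i(x)=\dist(x,[\gamma_i]).
\]

\begin{lemma}\label{lem:insert}
For every $\eta\in(0,1)$ there is $\eps>0$ with the following property. Let $f\in\M$ with $\lip(f)\le1-\eta$, and let $\hat c_i\in\Cu_{\ell_i}$ satisfy $\|\hat c_i-f\circ\gamma_i\|_\infty\le\eps$ for all $i\in J$. Then there is $g\in\M$ with $d_\theta(g,f)\le\eta$ and
\[
g\circ\gamma_i=\kappa\,f\circ\gamma_i+(1-\kappa)\hat c_i\qquad\text{for all }i\in J.
\]
\end{lemma}

\begin{proof}
Set
\[
\tau=\frac\eta{16n},\qquad a=\frac{\eta\kappa}2,\qquad\eps=2\tau e^{-1/a}.
\]
Fix $i\in J$ and define $q_i(x)=\hat c_i\big(\min\{\rho(x,\gamma_i(0)),\ell_i\}\big)$. Then $q_i\in\M$ and $q_i\circ\gamma_i=\hat c_i$. Comparing $x$ with a nearest point of $[\gamma_i]$, we find that
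\begin{equation}\label{eq:close}
\|q_i(x)-f(x)\|\le\eps+2r_i(x).
\end{equation}
Let
\[
\lambda_i(x)=\max\Big\{0,\,1-\kappa-a\log\Big(1+\frac{2r_i(x)}\eps\Big)\Big\},\qquad g_i=(1-\lambda_i)f+\lambda_iq_i.
\]
The mapping $g_i$ takes values in $D$ and has the required form on $[\gamma_i]$. By the choice of $\eps$, it coincides with $f$ outside $U_i=\{x\in C\colon r_i(x)<\tau\}$. Hence~\eqref{eq:close} gives $\|g_i-f\|_\infty\le4\tau$.

To see that $g_i$ is nonexpansive, let $x,y\in C$ with $r_i(x)\le r_i(y)$. Then
\begin{equation}\label{eq:log}
0\le\lambda_i(x)-\lambda_i(y)\le a\log\frac{\eps+2r_i(y)}{\eps+2r_i(x)}\le\frac{2a\,\rho(x,y)}{\eps+2r_i(x)}.
\end{equation}
We write
\begin{align*}
g_i(x)-g_i(y)={}&(1-\lambda_i(y))\big(f(x)-f(y)\big)+\lambda_i(y)\big(q_i(x)-q_i(y)\big)\\
&+\big(\lambda_i(x)-\lambda_i(y)\big)\big(q_i(x)-f(x)\big).
\end{align*}
Since $1-\lambda_i(y)\ge\kappa$, the first two terms together have norm at most $(1-\eta\kappa)\rho(x,y)$. By~\eqref{eq:close} and~\eqref{eq:log}, the third has norm at most $2a\rho(x,y)=\eta\kappa\rho(x,y)$. Thus $g_i\in\M$.

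The sets $U_i$ have mutual distances at least $1/n-2\tau\ge1/(2n)$. Define $g=g_i$ on $U_i$, and $g=f$ elsewhere. If $x\in U_i$ and $y\in U_j$ with $i\ne j$, then
\[
\|g(x)-g(y)\|\le(1-\eta)\rho(x,y)+8\tau\le\rho(x,y).
\]
At any other pair of points, $g$ agrees with a single $g_i$. Hence $g\in\M$, and $d_\theta(g,f)\le4\tau\le\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nowhere}]
Let $f_0\in\M$ and $\eta\in(0,1)$. The mapping $f=(1-\eta)f_0+\eta f_0(\theta)$ belongs to $\M$ and satisfies $\lip(f)\le1-\eta$ and $d_\theta(f,f_0)\le\eta$. Take $\eps$ from Lemma~\ref{lem:insert} and then $\delta$ from Lemma~\ref{lem:curve}. For each $i\in J$, apply Lemma~\ref{lem:curve} to $f\circ\gamma_i$ and $\varphi_i$ to obtain a curve $\hat c_i$. Let $g$ be the mapping provided by Lemma~\ref{lem:insert}, so that $d_\theta(g,f_0)\le2\eta$.

If $g'\in\M$ and $d_\theta(g',g)<\delta/(1+n)$, then $\|g'\circ\gamma_i-g\circ\gamma_i\|_\infty\le\delta$ for all $i\in J$, because $[\gamma_i]\subseteq\overline B(\theta,n)$. Hence no curve $g'\circ\gamma_i$ splits with respect to $\varphi_i$, that is, $g'\notin\Q'$. Since $f_0$ and $\eta$ were arbitrary, $\Q'$ is nowhere dense.
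\end{proof}

The logarithmic cut-off makes the holes in $\Q'$ too small for porosity. In Hilbert spaces we can replace it by the Kirszbraun--Valentine theorem: a nonexpansive mapping from a subset of a Hilbert space into a Hilbert space extends to a nonexpansive mapping on the whole space~\cite[Chapter~1]{BL}. De Blasi and Myjak~\cite{DM} used this theorem to show that strict contractions form a $\sigma$-porous set. Before applying it, we collapse a thin tube around each segment, much as small balls are collapsed in~\cite{Dymond}.

\begin{proof}[Proof of Lemma~\ref{lem:porous}]
Put $\tau=1/(3n)$, and let $f\in\M$ and $0<\eps<\min\{\tau,\frac12\diam D\}$. The sets $[\gamma_i]$ are line segments, and we denote the metric projection onto $[\gamma_i]$ by $\pi_i$. For $0<t\le\tau$, the sets
\[
V_i(t)=\{x\in C\colon r_i(x)\le t\}
\]
are convex, closed in $C$ and at mutual distances at least $\tau$. A line segment in $C$ meets finitely many of them, each in a closed subsegment. This gives a gluing principle: a mapping on $C$ is $L$-Lipschitz if it is $L$-Lipschitz on each $V_i(t)$ and on the set $\{x\in C\colon r_i(x)\ge t\text{ for all }i\in J\}$.

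\emph{Step 1: collapsing the tubes.} Let $L=\tau/(\tau-\eps)$. Let $S$ be the identity minus the metric projection onto the ball $\overline B(0,\eps)$. Then $S$ is nonexpansive, and it multiplies each vector by a number in $[0,1]$. Define
\[
\beta(x)=\pi_i(x)+L\,S(x-\pi_i(x))\quad\text{for }x\in V_i(\tau),
\]
and $\beta(x)=x$ elsewhere. On $V_i(\tau)$, the point $\beta(x)$ lies on $[\pi_i(x),x]\subseteq C$ and satisfies $\|\beta(x)-x\|\le\eps$. Moreover, $\beta=\pi_i$ on $V_i(\eps)$, and $\beta(x)=x$ if $r_i(x)=\tau$.

For $x,y\in V_i(\tau)$ put $e=\pi_i(x)-\pi_i(y)$, $x'=x-\pi_i(x)$ and $y'=y-\pi_i(y)$. The variational inequality for $\pi_i$ gives $\langle e,x'\rangle\ge0\ge\langle e,y'\rangle$. Hence $0\le\langle e,Sx'-Sy'\rangle\le\langle e,x'-y'\rangle$, and
\[
\|\beta(x)-\beta(y)\|^2=\|e+L(Sx'-Sy')\|^2\le L^2\|e+x'-y'\|^2=L^2\|x-y\|^2.
\]
By the gluing principle, $\lip(\beta)\le L$. Therefore
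\[
f_1=L^{-1}f\circ\beta+(1-L^{-1})f(\theta)
\]
belongs to $\M$. It satisfies $d_\theta(f_1,f)\le(1+3n)\eps$, and $f_1=f_1\circ\pi_i$ on $V_i(\eps)$.

\emph{Step 2: a curve of unit speed.} Fix $i\in J$, and write $\ell=\ell_i$ and $c=f_1\circ\gamma_i$. Let $N=\lceil\ell/\eps\rceil\le2n/\eps$, $s=\ell/N\le\eps$ and $t_j=js$. The continuous function
\[
y\mapsto\|y-c(t_j)\|+\|y-c(t_{j+1})\|
\]
is at most $s$ at $c(t_j)$. It is at least $s$ somewhere on $D$, since $\diam D>2\eps$. So it takes the value $s$ at some $y_j\in D$. On $[t_j,t_{j+1}]$, let $\hat c$ run with unit speed along the line segments from $c(t_j)$ to $y_j$ and from $y_j$ to $c(t_{j+1})$. Then $\hat c\in\Cu_\ell$, and $[0,\ell]$ is divided into at most $2N$ intervals on which $\hat c$ is isometric. We claim that
\begin{equation}\label{eq:compat}
\|\hat c(t)-c(t')\|\le\max\{|t-t'|,s\}\qquad\text{for all }t,t'\in[0,\ell].
\end{equation}
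If some $t_j$ lies between $t$ and $t'$, passing through $\hat c(t_j)=c(t_j)$ gives the bound $|t-t'|$. Otherwise $t,t'\in[t_j,t_{j+1}]$ for some $j$. Passing through $c(t_j)$ and through $c(t_{j+1})$ then gives two bounds whose sum is $2s$. This proves the claim.

\emph{Step 3: extension.} Define $G_i(\gamma_i(t))=\hat c(t)$, and $G_i(x)=f_1(x)$ for $x\in C$ with $r_i(x)=\eps$. For such a point $x$, with $\pi_i(x)=\gamma_i(t')$, we have $f_1(x)=c(t')$ and
\[
\|\gamma_i(t)-x\|^2\ge|t-t'|^2+\eps^2.
\]
By~\eqref{eq:compat}, $G_i$ is nonexpansive. We extend it by the Kirszbraun--Valentine theorem and compose with the metric projection onto $D$. This yields a nonexpansive extension $G_i\colon V_i(\eps)\to D$. For $x\in V_i(\eps)$, comparison with $\pi_i(x)$ and~\eqref{eq:compat} show that $\|G_i(x)-f_1(x)\|\le2\eps$. Put $g=G_i$ on $V_i(\eps)$ for each $i\in J$, and $g=f_1$ elsewhere. By the gluing principle, $g\in\M$, and
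\[
d_\theta(g,f)\le(3+3n)\eps\le6n\eps.
\]

\emph{Step 4: the hole.} Let $g'\in\M$ with $d_\theta(g',g)<\eps/(64n^5)$, and fix $i\in J$. With the notation of Step~2, the curve $c'=g'\circ\gamma_i$ lies within $\delta=\eps/(32n^4)$ of $\hat c$. Suppose that $c'+v=\frac12(c_++c_-)$ with $c_\pm\in\Cu_\ell$, and let $w=\frac12(c_+-c_-)$. Consider an interval of length $\mu$ on which $\hat c$ is isometric, and denote increments over it by $\Delta$. Then $\|\Delta c'\pm\Delta w\|\le\mu$ and $\|\Delta c'\|\ge\mu-2\delta$. The parallelogram law gives
\[
\|\Delta w\|^2\le\mu^2-\|\Delta c'\|^2\le4\delta\mu.
\]
We sum over the at most $2N$ such intervals and use the Cauchy--Schwarz inequality to obtain
\[
\|w(\ell)-w(0)\|\le2\sqrt{2N\ell\delta}\le\frac1{\sqrt2\,n}<\frac1n.
\]
Hence $c'$ does not split, and $g'\notin\Q'$. We have found a ball of radius $\eps/(64n^5)$ which misses $\Q'$ and has its centre within $6n\eps$ of $f$. Thus $\Q'$ is porous.
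\end{proof}

Lemmas~\ref{lem:nowhere} and~\ref{lem:porous} complete the proof of Theorem~\ref{thm:all}.

\begin{remark}
We do not know whether the exceptional set in Theorem~\ref{thm:convex} is $\sigma$-porous for all norms.
\end{remark}

\section{An application to Krein--Milman representations}

We now take up the second question from the introduction. A bounded, closed and convex set $D$ has the \emph{Krein--Milman property} if each of its non-empty, closed and convex subsets is the closed convex hull of its extreme points. This holds for weakly compact convex sets. It also holds for all bounded, closed and convex subsets of a Banach space with the Radon--Nikodym property; see~\cite{Phelps}.

\begin{theorem}\label{thm:KM}
Suppose that the assumptions of Theorem~\ref{thm:convex} or of Theorem~\ref{thm:star} hold, and that $D$ is bounded and has the Krein--Milman property. Then $\M(C,D)$ is the closed convex hull of its extreme points.
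\end{theorem}

\begin{proof}
By Baire's theorem, $\E$ is dense in $\M$. So it suffices to show that every $f\in\E$ lies in the closed convex hull of the extreme points. The set
\[
K=\bigcap_{x\in C}\big(D-f(x)+f(\theta)\big)
\]
is a closed and convex subset of $D$ which contains $f(\theta)$. The mapping $y\mapsto f-f(\theta)+y$ is an affine isometry of $K$ onto $T_f$. Hence $T_f$ is the closed convex hull of its extreme points. These are extreme points of $\M$, because $T_f$ is a face.
\end{proof}

\begin{corollary}\label{cor:KM}
Let $C$ be a non-empty weakly compact convex subset of a Banach space, or a non-empty, bounded, closed and convex subset of a Banach space with the Radon--Nikodym property. Then every nonexpansive self-mapping of $C$ is a uniform limit of convex combinations of extremal nonexpansive self-mappings.
\end{corollary}

The conclusion can fail without the Krein--Milman property, even for the self-mappings of a set with interior points.

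\begin{example}
Give $X=\R\oplus c_0$ the norm $\|(t,x)\|=|t|+\|x\|_\infty$, and let
\[
C=\{(t,x)\in X\colon0\le t\le1,\ 0\le x_1\le1,\ \|x\|_\infty\le1\}.
\]
We write $f=(f^1,f^2)$ for $f\in\M=\M(C,C)$. For $t\in\{\frac14,\frac34\}$ put $y_t=(t,e_1)$ and $z_t=(t,0)$, and define a continuous affine function on $\M$ by
\[
\Lambda(f)=\sum_{t\in\{1/4,\,3/4\}}\big(f^1(y_t)-f^1(z_t)\big).
\]
Each summand is at most $1$. The nonexpansive mapping $f_0(t,x)=(x_1,0)$ satisfies $\Lambda(f_0)=2$. We show that no $f\in\M$ with $\Lambda(f)>\frac74$ is extremal. It follows that $f_0$ lies outside the closed convex hull of the extreme points of $\M$.

If $\Lambda(f)>\frac74$, then both summands exceed $\frac34$. Given $p\in C$, choose $t\in\{\frac14,\frac34\}$ within $\frac14$ of the first component of $p$. Then $\|p-y_t\|\le\frac54$ and $\|p-z_t\|\le\frac54$, and therefore
\begin{align*}
\tfrac52&\ge\|f(p)-f(y_t)\|+\|f(p)-f(z_t)\|\\
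&>\tfrac34+\|f^2(p)-f^2(y_t)\|_\infty+\|f^2(p)-f^2(z_t)\|_\infty.
\end{align*}
So $f^2(p)$ lies within $\frac78$ of one of the four vectors $f^2(y_t)$, $f^2(z_t)$, where $t\in\{\frac14,\frac34\}$. Choose $j\ge2$ such that the $j$th coordinates of these four elements of $c_0$ have modulus at most $\frac1{16}$. Then $|f^2(p)_j|\le\frac{15}{16}$ for all $p\in C$. Hence $f\pm(0,\frac1{16}e_j)\in\M$, and $f$ is not extremal.
\end{example}

\end{document}
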